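\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\Ne{\mathcal N}
\def\Oc{\mathcal O}
\def\Ic{\mathcal I}
\DeclareMathOperator{\mC}{mC}
\DeclareMathOperator{\Rep}{R}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Logarithmic forms and the axioms of motivic Chern classes]{Logarithmic forms and the axioms of motivic Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feh\'er, Rim\'anyi and Weber characterized the equivariant motivic Chern classes of orbits by three axioms modeled on those of K-theoretic stable envelopes. We give a short proof of their theorem in its original generality. The axioms are read off from the bundle of logarithmic forms on a resolution. No Bia{\l}ynicki-Birula decomposition, compactification, $\chi_y$-genus or transverse slice is needed.
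\end{abstract}

\maketitle

\section{Introduction}

Characteristic classes of singular varieties are usually defined through resolutions, which are seldom known explicitly. For the orbits of a group action one can often compute them by interpolation instead. For the {\em motivic Chern class} of \cite{BSY} this is made possible by the main theorem of Feh\'er, Rim\'anyi and Weber \cite[Thms.~5.3 and 5.5]{FRW}. If an action has finitely many orbits, positive normal weights and connected stabilizers, then the class of an orbit is the only solution of a {\em normalization}, a {\em divisibility} and a {\em Newton polytope} axiom. These axioms are modeled on Okounkov's stable envelopes \cite{O}.

We reprove this result as Theorems \ref{thm:axioms} and \ref{thm:unique}. The next two subsections explain what is simplified and what is borrowed.

\subsection{The two geometric steps}

The substance of the theorem is that motivic Chern classes satisfy the second and the third axiom.

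In \cite{FRW} divisibility is obtained by constructing a slice to an orbit, showing that a resolution is transverse to it, and proving a product formula. We observe instead that the vector fields of the action span a trivial subbundle of the logarithmic tangent bundle. Its dual supplies the required factor (Proposition \ref{prop:div}).

The Newton polytope axiom says that certain limits are finite and that one of them is zero. The vanishing is the delicate part. In \cite{FRW}, following \cite{W}, it comes from a cancellation among fixed point contributions. To see the cancellation one compactifies, decomposes every intersection of boundary divisors into Bia{\l}ynicki-Birula cells, and uses their affine bundle structure to identify the limit with the $\chi_y$-genus of a set, which turns out to be empty. The later treatments \cite{K1,K2} also work with limits and cells. In our argument nothing has to cancel. At each relevant fixed point of the resolution some boundary divisor has positive conormal weight, and so each contribution vanishes in the limit by itself (Proposition \ref{prop:order}).

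\subsection{Relation to earlier work}

Like \cite{FRW}, we rely on equivariant resolution of singularities and on the Lefschetz formula, and we test polytopes on one parameter subgroups. Bounding a character through its fixed point expansion is an idea that goes back to Atiyah and Hirzebruch \cite{AH}. The logarithmic formula for the motivic Chern class is known \cite{MS}, \cite[\S1.2]{KW}. The map from a Lie algebra to a logarithmic tangent bundle is a standard tool, see e.g.\ \cite{Br}. The uniqueness proof is that of \cite[Prop.~9.2.2]{O} and \cite{FRW}, slightly shortened.

Two earlier arguments are close to Proposition \ref{prop:order}. In \cite[\S4.4]{FRW2} the scalar action of $\C^*$ on a vector space is handled by blowing up the origin. Koncki and Weber \cite{KW} use localization on a resolution to prove a Newton inclusion for twisted classes at isolated fixed points, with a shift given by the weight of a $\Q$-Cartier divisor supported on the boundary. The boundary of an orbit need not support any divisor (Example \ref{ex}). We use the ideal of the smaller orbit in its place, because the generators of this ideal have exactly the weights that are assumed to be positive. Twisting by ideals is mentioned as a possibility in \cite[\S2]{KW}.

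\section{The motivic Chern class in logarithmic form}

\subsection{Conventions}

Varieties are complex and $G$ is a linear algebraic group with representation ring $\Rep(G)$. For a smooth $G$-variety $V$ we denote by $K^G(V)$ the Grothendieck group of equivariant vector bundles, or equivalently of equivariant coherent sheaves. For a bundle $E$ let $\lambda_y(E)=\sum_k[\Lambda^kE]y^k$. This class is multiplicative in exact sequences. We use the following standard facts \cite[Ch.~5]{CG}.
\begin{enumerate}
\item[(K1)] Proper push-forward is $\Rep(G)$-linear. It commutes with restriction to invariant open subsets of the target and with restriction of the group.
\item[(K2)] Let $\iota:Z\hookrightarrow V$ be a smooth closed invariant subvariety with normal bundle $\nu_Z$. A class that vanishes on $V\setminus Z$ lies in the image of $\iota_*$, and $\iota^*\iota_*$ is multiplication by $\lambda_{-1}(\nu_Z^*)$.
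\item[(K3)] We have $K^G(G/H)=\Rep(H)$. If $H$ is connected, this ring embeds in the representation ring of a maximal torus of $H$.
\end{enumerate}

\subsection{Resolutions}\label{sec:res}

Let $\Omega\subset V$ be an orbit. A {\em resolution} of $\Omega$ is a proper equivariant map $f:Y\to\overline\Omega\subset V$ with the following properties: $Y$ is smooth, $f$ is an isomorphism over $\Omega$, and $D=Y\setminus f^{-1}(\Omega)$ is a union of smooth invariant divisors $D_i$ with normal crossings. The $D_i$ need not be connected. Resolutions exist by canonical desingularization \cite{BM}, \cite[Ch.~3]{Ko}.

If $\Theta\subset\overline\Omega\setminus\Omega$ is another orbit, we may first blow up $\overline\Omega$ along $\overline\Theta$ and then desingularize. The ideal of $\overline\Theta$ then generates an invertible ideal in $\Oc_Y$. We call such a resolution {\em adapted to $\Theta$}.

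Put $D_I=\bigcap_{i\in I}D_i$ and $D_\emptyset=Y$. By definition \cite[\S2]{FRW}, the motivic Chern class is computed from any resolution as
\[
\mC(\Omega)=\sum_I(-1)^{|I|}(f|_{D_I})_*\lambda_y(T^*D_I)\in K^G(V)[y].
\]

\subsection{Logarithmic forms}

If $D=\{z_1\cdots z_r=0\}$ in local coordinates, then the bundle $T^*Y(\log D)$ has the frame $dz_1/z_1,\dots,dz_r/z_r,dz_{r+1},\dots,dz_n$. Define the equivariant vector bundles
\[
E^k=\Oc_Y(-D)\otimes\Lambda^kT^*Y(\log D).
\]

\begin{lemma}\label{lem:log}
We have $\mC(\Omega)=\sum_k f_*[E^k]\,y^k$.
\end{lemma}

\begin{proof}
It suffices to show that the alternating restriction maps form an exact sequence of sheaves on $Y$
\[
0\to E^k\to\Lambda^kT^*Y\to\bigoplus_{|I|=1}\Lambda^kT^*D_I\to\bigoplus_{|I|=2}\Lambda^kT^*D_I\to\cdots.
\]
In formal coordinates this can be checked for one monomial form $z^b\,dz_J$ at a time. The form survives on $D_I$ exactly when $I$ is contained in $S=\{i\le r: b_i=0,\ i\notin J\}$, and it belongs to $E^k$ exactly when $S=\emptyset$. So it contributes the identity map $\C\to\C$ if $S=\emptyset$, and the augmented cochain complex of a simplex otherwise. Both are exact.
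\end{proof}

\subsection{The local calculation}

Let a one parameter subgroup of $G$ fix $p\in Y$, and let $D_1,\dots,D_r$ be the divisors through $p$. List the weights $w_1,\dots,w_n\in\Z$ of $T_p^*Y$ so that, for $i\le r$, the conormal line $\Oc_Y(-D_i)|_p$ has weight $w_i$. The residues exhibit $T^*Y(\log D)|_p$ as an extension of the trivial representation $\C^r$ by $T_p^*(D_1\cap\dots\cap D_r)$. Its weights are therefore $0,\dots,0,w_{r+1},\dots,w_n$. Hence every weight of $E^k|_p$ has the form
\begin{equation}\label{eq:weights}
w_1+\dots+w_r+\sum_{j\in J}w_j,\qquad J\subset\{r+1,\dots,n\}.
\end{equation}

\section{Newton polytopes and lowest weights}

\subsection{Newton polytopes}

Let $\T$ be a torus. Write $h\in\Rep(\T)[y]$ as $\sum_u h_u(y)\alpha^u$, where $u$ runs over the weight lattice. The {\em exponents} of $h$ are the $u$ with $h_u\ne0$, and the Newton polytope $\Ne(h)$ is their convex hull. Since $\Z[y]$ is a domain, $\Ne(hh')=\Ne(h)+\Ne(h')$. For a real linear form $s$ on the weights put
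\[
v_s(h)=\min\{\langle s,u\rangle:u\in\Ne(h)\},\qquad v_s(0)=+\infty.
\]
Then $v_s(hh')=v_s(h)+v_s(h')$. In particular, if a representation $W$ has weights $u_1,\dots,u_n$, then
\begin{equation}\label{eq:lambda}
v_s(\lambda_y(W))=\sum_i\min(0,\langle s,u_i\rangle).
\end{equation}
The same holds for $\lambda_{-1}(W)$ if no $u_i$ is zero.

Write $\Rep(\C^*)=\Z[\xi^{\pm1}]$, and let $\ord$ denote the lowest exponent of $\xi$, with $\ord 0=+\infty$. An integral $s$ is a one parameter subgroup $\C^*\to\T$, and restriction along it sends $\alpha^u$ to $\xi^{\langle s,u\rangle}$. We call $s$ {\em generic} for $h$ if it is integral and takes distinct values on the exponents of $h$. In that case the restriction of $h$ has order $v_s(h)$. Only finitely many hyperplanes are excluded, so every nonempty open cone contains a generic $s$.

\subsection{Lowest weights under push-forward}

For a representation $W$ of $\C^*$ let $m(W)\le0$ be the sum of its negative weights, counted with multiplicity.

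\begin{lemma}\label{lem:push}
Let $f:Y\to V$ be a proper equivariant map of smooth $\C^*$-varieties, $x\in V$ a fixed point, $E$ an equivariant vector bundle on $Y$, and $a\in\Z$. Suppose that at every fixed point $p\in f^{-1}(x)$ all weights of $E|_p$ are at least $m(T_p^*Y)+a$. Then
\[
\ord\,(f_*[E])|_x\ \ge\ m(T^*_xV)+a.
\]
\end{lemma}

\begin{proof}
Let $F$ be a component of the fixed locus of $Y$ or of $V$. Then $K^{\C^*}(F)=K(F)[\xi^{\pm1}]$, and the weights of an equivariant bundle are constant along $F$. Let $m_F$ be the sum of the negative cotangent weights of the ambient variety along $F$. The lowest term of $\lambda_{-1}(\nu_F^*)$ is $\pm[L]\xi^{m_F}$, where the line bundle $L$ is the determinant of the negative part of $\nu_F^*$. Hence $\lambda_{-1}(\nu_F^*)$ is invertible in the Laurent series ring $K(F)_\Q((\xi))$, and its inverse has order $-m_F$.

Let $Z$ be the component of $V^{\C^*}$ through $x$. The Lefschetz formula \cite[Thm.~3.5]{T}, \cite[Thm.~5.11.7]{CG} states that
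\[
(f_*[E])|_Z=\lambda_{-1}(\nu_Z^*)\sum_F(f|_F)_*\left(\frac{[E|_F]}{\lambda_{-1}(\nu_F^*)}\right),
\]
where $F$ runs over the components of $Y^{\C^*}$ mapping into $Z$. It holds after extending scalars to $\Q(\xi)$, and hence as an identity of Laurent series, with $(f|_F)_*$ applied to each coefficient.

Restrict this identity to $x$. If $x\notin f(F)$, the summand of $F$ restricts to zero, because $f(F)$ is closed. If $x\in f(F)$, the summand has order at least $(m_F+a)-m_F=a$ by assumption. The factor $\lambda_{-1}(\nu_Z^*)|_x$ has order $m(T_x^*V)$.
\end{proof}

\section{Local properties of motivic Chern classes of orbits}

For an orbit $\Theta$ of a smooth $G$-variety $V$, choose a point $x=x_\Theta\in\Theta$ and a maximal torus $\T_\Theta$ of its stabilizer $G_x$. Let
\[
\phi_\Theta:K^G(V)[y]\to\Rep(\T_\Theta)[y]
\]
be the restriction to $x$. With $\nu(\Theta)=T_xV/T_x\Theta$ put
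\[
c_\Theta=\lambda_y(T_x^*\Theta),\qquad e_\Theta=\lambda_{-1}(\nu(\Theta)^*).
\]

\subsection{Divisibility}

\begin{proposition}\label{prop:div}
For all orbits $\Omega$ and $\Theta$, the element $c_\Theta$ divides $\phi_\Theta(\mC(\Omega))$ in $\Rep(\T_\Theta)[y]$.
\end{proposition}

\begin{proof}
Choose a $\T_\Theta$-invariant complement $\mathfrak m$ to the Lie algebra of $G_x$ in the Lie algebra of $G$, so that $\mathfrak m\simeq T_x\Theta$. The points $z$ at which the infinitesimal action $\mathfrak m\to T_zV$ is injective form a $\T_\Theta$-invariant open neighborhood $U$ of $x$.

Let $f:Y\to V$ be a resolution of $\Omega$. The vector fields of the action on $Y$ are tangent to $D$, so they are sections of the dual $TY(-\log D)$ of $T^*Y(\log D)$. For $p\in f^{-1}(U)$ the composition
\[
\mathfrak m\to TY(-\log D)|_p\to T_pY\to T_{f(p)}V
\]
is injective, and hence so is its first arrow. Dualizing, we get a $\T_\Theta$-equivariant surjection from $T^*Y(\log D)$ onto the trivial bundle with fiber $\mathfrak m^*$ over $f^{-1}(U)$. Let $Q$ be its kernel. Then $\lambda_y(T^*Y(\log D))=c_\Theta\,\lambda_y(Q)$ over $f^{-1}(U)$. By Lemma \ref{lem:log} and (K1),
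\[
\mC(\Omega)|_U=c_\Theta\cdot f_*\big([\Oc_Y(-D)]\,\lambda_y(Q)\big)\in K^{\T_\Theta}(U)[y].
\]
Now restrict to $x$.
\end{proof}

\subsection{The order estimate}

\begin{proposition}\label{prop:order}
Let $\Theta\ne\Omega$ be orbits, and let $\C^*$ act through a one parameter subgroup of $\T_\Theta$. Then
\[
\ord\,\mC(\Omega)|_x\ \ge\ m(T_x^*V).
\]
The inequality is strict if all weights of $\C^*$ on $\nu(\Theta)^*$ are positive.
\end{proposition}

\begin{proof}
If $x\notin\overline\Omega$, then $\mC(\Omega)|_x=0$. Otherwise take a resolution $f:Y\to V$ of $\Omega$ adapted to $\Theta$, and let $p\in f^{-1}(x)$ be a fixed point of $\C^*$. By \eqref{eq:weights} each weight of $E^k|_p$ is a partial sum of the weights of $T^*_pY$, so it is at least $m(T_p^*Y)$. Lemma \ref{lem:log} and Lemma \ref{lem:push} with $a=0$ give the first claim.

Let $\Ic$ be the ideal sheaf of $\overline\Theta$ in $V$. Its fiber at $x$ is $\nu(\Theta)^*$. The ideal $\Ic\cdot\Oc_Y$ is invertible and its zero set lies in $D$. So near $p$ it equals $\Oc_Y(-a_1D_1-\dots-a_rD_r)$ with all $a_i\ge0$. On the fibers at $p$, the surjection $f^*\Ic\to\Ic\cdot\Oc_Y$ becomes a surjection of representations
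\[
\nu(\Theta)^*\longrightarrow\Oc_Y(-a_1D_1-\dots-a_rD_r)|_p.
\]
Thus $a_1w_1+\dots+a_rw_r$ is a weight of $\nu(\Theta)^*$. If all such weights are positive, then $w_i>0$ for some $i\le r$. This $w_i$ occurs in every sum \eqref{eq:weights}, so every weight of $E^k|_p$ is at least $m(T_p^*Y)+1$. Lemma \ref{lem:push} with $a=1$ gives the second claim.
\end{proof}

\begin{example}\label{ex}
Let $\GL_2(\C)$ act on $\C^2$, with $\Omega=\C^2\setminus\{0\}$ and $\Theta=\{0\}$. Let $\beta,\gamma$ be the characters of the diagonal torus on $T_0^*\C^2$. The blow-up of the origin is an adapted resolution, and its two fixed points give
\[
\frac{\mC(\Omega)|_0}{(1-\beta)(1-\gamma)}=
\frac{(1+y)\beta}{1-\beta}\cdot\frac{1+y\gamma/\beta}{1-\gamma/\beta}+
\frac{(1+y)\gamma}{1-\gamma}\cdot\frac{1+y\beta/\gamma}{1-\beta/\gamma}.
\]
If $\beta$ and $\gamma$ are replaced by distinct positive powers of $\xi$, each summand has positive order, because of the factor coming from the exceptional divisor. Accordingly, $0$ is not an exponent of $\mC(\Omega)|_0=(1+y)(\beta+\gamma+(y-1)\beta\gamma)$.
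\end{example}

\section{The axiomatic characterization}

In this section $V$ is a smooth $G$-variety, not necessarily complete, with finitely many orbits. We impose the positivity condition of \cite{FRW}:
\begin{enumerate}
\item[$(*)$] for each orbit $\Theta$, some one parameter subgroup of $\T_\Theta$ has only positive weights on $\nu(\Theta)$.
\end{enumerate}
Inverting this subgroup, we see that the linear forms which are positive on all weights of $\nu(\Theta)^*$ form a nonempty open cone $C_\Theta$. In particular $\nu(\Theta)$ has no zero weight, and $e_\Theta\neq0$.

\subsection{The axioms and their unique solution}

\begin{theorem}[{\cite[Thm.~5.3]{FRW}}]\label{thm:axioms}
For every orbit $\Omega$ the class $\tau=\mC(\Omega)$ satisfies:
\begin{enumerate}[(i)]
\item $\phi_\Omega(\tau)=c_\Omega\,e_\Omega$;
\item $c_\Theta$ divides $\phi_\Theta(\tau)$ in $\Rep(\T_\Theta)[y]$, for every orbit $\Theta$;
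\item $\Ne(\phi_\Theta(\tau)/c_\Theta)\subset\Ne(e_\Theta)\setminus\{0\}$, for every orbit $\Theta\ne\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Over the complement of $\overline\Omega\setminus\Omega$ a resolution is the closed embedding $\iota$ of $\Omega$, and there $\tau=\iota_*\lambda_y(T^*\Omega)$. So (i) follows from (K2). Property (ii) is Proposition \ref{prop:div}.

For (iii) write $\phi_\Theta(\tau)=c_\Theta\,q$, and let $\C^*$ act through a subgroup $s$ that is generic for $\phi_\Theta(\tau)$. Then $\ord\tau|_x=v_s(c_\Theta)+v_s(q)$, while $m(T_x^*V)=v_s(c_\Theta)+v_s(e_\Theta)$ by \eqref{eq:lambda}. So Proposition \ref{prop:order} says that
\begin{equation}\label{eq:main}
v_s(q)\ge v_s(e_\Theta),\qquad\text{and}\qquad v_s(q)>v_s(e_\Theta)=0\quad\text{if }s\in C_\Theta.
\end{equation}
Suppose that some $u\in\Ne(q)$ lies outside the convex polytope $\Ne(e_\Theta)$. The forms $s$ with $\langle s,u\rangle<v_s(e_\Theta)$ then make up a nonempty open cone, and a generic one contradicts the first inequality in \eqref{eq:main}. Hence $\Ne(q)\subset\Ne(e_\Theta)$. The second inequality, for one generic $s\in C_\Theta$, shows that $0\notin\Ne(q)$.
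\end{proof}

\begin{theorem}[{\cite[Thm.~5.5]{FRW}}]\label{thm:unique}
If in addition all stabilizers are connected, then $\mC(\Omega)$ is the only class $\tau\in K^G(V)[y]$ satisfying {\rm(i)--(iii)}.
\end{theorem}

\begin{proof}
Let $\delta$ be the difference of two such classes. For every orbit $\Theta$ we have $\phi_\Theta(\delta)=c_\Theta\,q_\Theta$, where all exponents of $q_\Theta$ lie in $\Ne(e_\Theta)\setminus\{0\}$. This includes $\Theta=\Omega$, since $q_\Omega=0$.

List the orbits in order of non-increasing dimension. The union $V_k$ of the first $k$ orbits is open, and the $k$-th orbit $\Theta$ is closed in $V_k$. Assume by induction that $\delta$ vanishes on $V_{k-1}$, starting with $V_0=\emptyset$. By (K2) we have $\delta|_{V_k}=\iota_*\eta$ for some $\eta\in K^G(\Theta)[y]$. By (K3) we may regard $\eta$ as an element of $\Rep(\T_\Theta)[y]$. Restriction to $x_\Theta$ gives
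\[
c_\Theta\,q_\Theta=e_\Theta\,\eta.
\]
Now $c_\Theta$ is a unit of $\Rep(\T_\Theta)[[y]]$, and $e_\Theta$ does not involve $y$. Hence the coefficient of each power of $y$ in $q_\Theta$ is a multiple of $e_\Theta$.

Pick $s\in C_\Theta$. It maps $\Ne(e_\Theta)$ onto an interval $[0,d]$, and it maps $\Ne(e_\Theta)\setminus\{0\}$ into $(0,d]$. The Newton polytope of a nonzero multiple of $e_\Theta$ contains a translate of $\Ne(e_\Theta)$, so $s$ cannot map all of its exponents into $(0,d]$. Therefore $q_\Theta=0$. It follows that $\eta=0$, and $\delta$ vanishes on $V_k$.
\end{proof}

\subsection{On the hypotheses}

\begin{remark}
For a given pair $\Omega,\Theta$, the proofs of (ii) and (iii) use neither the finiteness of the number of orbits nor the transitivity of $G$ on $\Omega$. They apply to any smooth, locally closed, invariant subvariety $\Omega$ disjoint from $\Theta$. Positivity is needed only at $\Theta$, and only to exclude the point $0$. For the inclusion in $\Ne(e_\Theta)$ it is enough that $\nu(\Theta)$ has no zero weight.

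Take for $G$ a torus and for $\Theta$ an isolated fixed point, and cut an arbitrary invariant subvariety into smooth pieces. This recovers the Newton polytope inclusions of \cite[Thm.~4.2, Cor.~4.5]{FRW}. The first of these results also identifies a certain limit with a $\chi_y$-genus. We do not reprove that identity, since the axiomatic characterization does not require it.
\end{remark}

\end{document}
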